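\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfone}{{\bf 1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\RQSym}{\mathrm{RQSym}}
\newcommand{\SSym}{\mathfrak{S}\mathrm{Sym}}
\newcommand{\HSym}{\mathfrak{H}\mathrm{Sym}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rcomp}{\mathrm{rcomp}}
\newcommand{\ostar}{\mathbin{\overline{\star}}}
\newcommand{\series}{\bfk[[X]]_{\widetilde{\NN}}}

\begin{document}

\title[Characters and the Hopf algebra of signed permutations]{Characters and the Hopf algebras of signed permutations, of weak quasi-symmetric functions and of permutations}
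\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Thibon and Yu mapped the Hopf algebra $\HSym$ of signed permutations onto the Malvenuto-Reutenauer Hopf algebra $\SSym$ and onto the Hopf algebra $\RQSym$ of weak quasi-symmetric functions. They proved that the two maps are Hopf algebra homomorphisms and form a commutative square over the quasi-symmetric functions.

We give a short proof of this theorem, based on the character $\zeta$ that detects signed permutations with no positive letter. The map to $\SSym$ is the coordinate projection conjugated by $\zeta$, the map to $\RQSym$ is a convolution product of characters, and the square commutes because a product of conjugates telescopes.
\end{abstract}

\subjclass[2010]{05E05, 16T30}

\keywords{signed permutation, weak quasi-symmetric function, Malvenuto-Reutenauer Hopf algebra, quasi-shuffle product, character, convolution}

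\maketitle

\tableofcontents

\section{Introduction}\label{sec:int}

This paper derives the main theorem of Guo, Thibon and Yu~\cite{GTY} on signed permutations from two factorizations in a convolution algebra.

\subsection{A square of Hopf algebras}

The Hopf algebra $\QSym$ of quasi-symmetric functions~\cite{Ge84} is a quotient of the Hopf algebra $\SSym$ of permutations through the descent map $\cald_1$~\cite{MR95}. It is also a quotient, through a map $\varphi_1$, of the Hopf algebra $\RQSym$ of weak quasi-symmetric functions, which was constructed in~\cite{YGT} for the study of Rota-Baxter algebras. In~\cite{GTY} both maps were lifted to a Hopf algebra $\HSym$ spanned by signed permutations:
\begin{equation}\label{eq:diag}
\begin{split}
\xymatrix{
\HSym \ar@{->>}[rr]^{\varphi_2}\ar@{->>}[d]_{\cald_2} && \SSym \ar@{->>}[d]^{\cald_1}\\
\RQSym \ar@{->>}[rr]^{\varphi_1} && \QSym
}
\end{split}
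\end{equation}
The main theorem there~\cite[Theorem~3.3]{GTY} says that $\varphi_2$ and $\cald_2$ are Hopf algebra homomorphisms and that this square commutes.

The original proof, which is the only one we know of, uses a different method for each assertion. For $\varphi_2$ it goes through the stuffle description of the product, an alternating multinomial identity and an analysis of the sign patterns of the two factors, followed by a separate analysis for the coproduct. For $\cald_2$ it develops signed $P$-partitions and applies Li's formula~\cite{Li18} for the coproduct of a fundamental function. The commutativity rests on a second formula from~\cite{Li18}, for $\varphi_1$ in the fundamental basis.

We use none of these tools. Let $\rho:\HSym\to\SSym$ be the projection that kills the signed permutations with a negative letter, and let $\zeta:\HSym\to\bfk$ be the indicator function of those with no positive letter. Our main observation is the convolution identity
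$$\varphi_2=\zeta*\rho*\zeta^{-1}.$$
The map $\cald_2$ has a similar factorization, in terms of $\zeta$ and the indicator functions of the identity permutations. The theorem then reduces to the multiplicativity of the individual factors, and the only cancellation involved in checking this is $1+1-1=1$.

The general techniques are known. The group of characters is standard~\cite[Proposition~II.4.1]{Man}, and so is conjugation by a character; see for example~\cite{GM}. Our treatment of $\cald_2$ is modeled on the construction by Aguiar, Bergeron and Sottile~\cite[Theorem~4.1]{ABS06} of a homomorphism to $\QSym$ from a character, which Foissy~\cite{Fo} extended to other quasi-shuffle algebras. Ordered convolutions are used in a like manner for multiple Schur series in~\cite{Yu}. We do not invoke the universal properties in~\cite{ABS06,Fo}. What we believe to be new are the factorizations of $\varphi_2$ and $\cald_2$ and the resulting proof.

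\subsection{Outline of the paper}

Section~\ref{sec:hsym} recalls $\HSym$ and, to keep the argument independent of the results of~\cite{GTY}, verifies that it is a Hopf algebra. Section~\ref{sec:square} defines the maps in diagram~\eqref{eq:diag}, gives the two factorizations (Lemmas~\ref{lem:phi} and~\ref{lem:D}), states the main theorem (Theorem~\ref{thm:main}) and proves the commutativity. The homomorphism properties of $\varphi_2$ and $\cald_2$ are proved in Section~\ref{sec:phi2} (Theorem~\ref{thm:phi2}) and Section~\ref{sec:d2} (Theorem~\ref{thm:d2}). Those of $\varphi_1$ and $\cald_1$ are not assumed and come out as a consequence (Corollary~\ref{coro:all}).

\smallskip

\noindent
{\bf Notations.} As in~\cite{GTY}, the ground field $\bfk$ has characteristic zero, although no step below involves a division. Algebras and their homomorphisms are unital. We put $\NN=\{0,1,2,\cdots\}$ and $\PP=\{1,2,\cdots\}$. Juxtaposition of maps means composition.

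\section{Signed permutations and convolution}\label{sec:hsym}

This section sets up the Hopf algebra $\HSym$ and the convolution of linear maps defined on it.

We work with words on the alphabet $\ZZ\setminus\{0\}$, writing $a^-$ for $-a$ and $\imath$ for the empty word. A word is \name{positive} (resp. \name{negative}) if all its letters are, so that $\imath$ is both. It is \name{injective} if its letters have distinct absolute values. The set $\frakB_n$ of \name{signed permutations} of length $n$ consists of the injective words whose absolute values are $1,\cdots,n$. The positive ones are the permutations. The \name{standardization} $\st(w)$ of an injective word $w$ is the signed permutation with the same signs as $w$ and the same relative order of absolute values. The word $w[m]$ is obtained from $w$ by raising all absolute values by $m$ and keeping the signs.

For letters $a$ and $b$, put $a\bullet b:=a$ if both are negative, and let $a\bullet b$ be the zero vector otherwise. This product is associative, since either bracketing of $a\bullet b\bullet c$ gives $a$ if all three letters are negative and zero otherwise. The \name{quasi-shuffle product} of weight $-1$ is the bilinear product given by $\imath\star u=u\star\imath=u$ and
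\begin{equation}\label{eq:rec}
au\star bv=a(u\star bv)+b(au\star v)-(a\bullet b)(u\star v)
\end{equation}
for letters $a,b$ and words $u,v$. The \name{deconcatenation} is $\delta(w):=\sum_{w=uv}u\otimes v$. On $\HSym:=\bigoplus_{n\geq0}\bfk\frakB_n$ define
$$
\pi\ostar\sigma:=\st(\pi\star\sigma[m]),\qquad
\Delta(\pi):=(\st\otimes\st)\delta(\pi)\qquad(\pi\in\frakB_m,\ \sigma\in\frakB_n).
$$
The counit takes the coefficient of $\imath$ and will be denoted by $\bfone$. The permutations span the Malvenuto-Reutenauer Hopf algebra $\SSym$, on which $\ostar$ is the shifted shuffle product.

Let $R$ be an algebra. The \name{convolution} of linear maps $f,g:\HSym\to R$ is
$$(f*g)(\pi):=\sum_{\pi=uv}f(\st(u))\,g(\st(v)).$$
Linear forms are regarded as $R$-valued through the unit of $R$. Convolution is associative with identity $\bfone$, a $k$-fold convolution being a sum over the factorizations of $\pi$ into $k$ possibly empty words. If $f(\imath)=1$, then $f$ has the convolution inverse
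\begin{equation}\label{eq:inv}
f^{-1}=\sum_{j\geq0}(\bfone-f)^{*j},
\end{equation}
where the terms with $j>n$ vanish on $\frakB_n$.

The following is the case of weight $-1$ of~\cite[Theorem~2.5]{GTY}. As there, it is deduced by standardization from the classical quasi-shuffle bialgebra~\cite{NR79,Ho00}.

\begin{prop}\label{prop:hopf}
$(\HSym,\ostar,\Delta)$ is a Hopf algebra.
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:rec}, $u\star v$ is a sum over the two-row arrays of letters and blanks whose rows spell $u$ and $v$ and which have no blank column. An array contributes the concatenation of the values of its columns, where a column containing $a_1,\cdots,a_r$ from top to bottom has value $(-1)^{r-1}a_1\bullet\cdots\bullet a_r$. As $\bullet$ is associative, $(u\star v)\star w$ and $u\star(v\star w)$ both equal the analogous sum over three-row arrays. Cutting arrays along a vertical line gives $\delta(u\star v)=\delta(u)\star\delta(v)$.

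A relabeling of letters that preserves signs and the order of absolute values commutes with $\star$ and $\delta$ and has no effect on $\st$. Hence
$$
\st(u\star v)=\st(u)\ostar\st(v),\qquad \Delta(\st(u))=(\st\otimes\st)\delta(u)
$$
for injective words $u,v$ such that all absolute values in $u$ are smaller than all those in $v$. Let $\pi\in\frakB_m$, $\sigma\in\frakB_n$ and $\tau\in\frakB_p$. It follows that both bracketings of $\pi\ostar\sigma\ostar\tau$ equal $\st(\pi\star\sigma[m]\star\tau[m+n])$, that $\Delta$ is coassociative, and that
$$
\Delta(\pi\ostar\sigma)=(\st\otimes\st)\big(\delta(\pi)\star\delta(\sigma[m])\big)=\Delta(\pi)\ostar\Delta(\sigma).
$$
The counit is multiplicative, since $\imath$ occurs in $u\star v$ only for $u=v=\imath$. Finally Eq.~\eqref{eq:inv}, applied to the identity map, gives an antipode $S$, as in~\cite{Ta71}.
\end{proof}

\section{The maps among the four Hopf algebras}\label{sec:square}

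Here we define the maps in diagram~\eqref{eq:diag}, express $\varphi_2$ and $\cald_2$ as convolutions, and deduce that the diagram commutes. The product of $\HSym$ plays no role in these computations.

\subsection{Weak quasi-symmetric functions and the four maps}

Let $\series$ be the commutative algebra of formal power series in $x_1,x_2,\cdots$ with exponents in $\widetilde{\NN}:=\NN\cup\{\vep\}$, where the extra exponent $\vep$ obeys
\begin{equation}\label{eq:eps}
x_i^\vep x_i^\vep=x_i^\vep,\qquad x_i^\vep x_i^s=x_i^s\quad(s\in\PP).
\end{equation}
Let $t_N$ be the algebra endomorphism that deletes all monomials involving some $x_i$ with $i>N$. A series is determined by its images under the $t_N$, $N\in\PP$.

A \name{regularized composition} is a possibly empty sequence $\alpha=(\alpha_1,\cdots,\alpha_k)$ with parts in $\PP\cup\{\vep\}$. It is a \name{composition} if no part is $\vep$. The \name{monomial functions}
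$$M_\alpha:=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k},\qquad M_\emptyset:=1,$$
form a basis of a subalgebra $\RQSym$ of $\series$. This is a Hopf algebra~\cite[Section~2]{YGT}, whose counit takes the coefficient of $M_\emptyset$ and whose coproduct is
$$\Delta(M_\alpha)=\sum_{\alpha=\beta\cdot\gamma}M_\beta\otimes M_\gamma,$$
the dot denoting concatenation. The $M_\alpha$ indexed by compositions span the Hopf subalgebra $\QSym$.

Replace each part $s\in\PP$ of $\alpha$ by a block of $s$ ones and keep the parts $\vep$. Call the resulting sequence $(e_1,\cdots,e_n)$, and let $D(\alpha)$ be the set of positions where the blocks end. The \name{fundamental function} of $\alpha$ is
\begin{equation}\label{eq:F}
F_\alpha:=\sum_{\substack{j_1\leq\cdots\leq j_n\\ j_p<j_{p+1}\text{ for }p\in D(\alpha),\ p<n}}x_{j_1}^{e_1}\cdots x_{j_n}^{e_n}.
\end{equation}

For a signed permutation $\pi$, the regularized composition $\rcomp(\pi)$ is obtained by replacing each negative letter by $\vep$ and each maximal increasing run of adjacent positive letters by its length. For example, $\rcomp(3^-2\,6\,1\,5^-4^-)=(\vep,2,1,\vep,\vep)$. The vertical maps in diagram~\eqref{eq:diag} are the linear map
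$$\cald_2:\HSym\to\RQSym,\qquad \pi\mapsto F_{\rcomp(\pi)},$$
and its restriction $\cald_1:\SSym\to\QSym$.

The horizontal maps are the linear maps with $\varphi_1(M_\emptyset)=M_\emptyset$, $\varphi_2(\imath)=\imath$ and the following values on the other basis elements. Writing $\vep^j$ for $j$ consecutive parts $\vep$, we set
\begin{equation}\label{eq:phi1}
\varphi_1\big(M_{(s_1,\vep^{j_1},\cdots,s_k,\vep^{j_k})}\big):=(-1)^{j_1+\cdots+j_k}M_{(s_1,\cdots,s_k)}\qquad(s_i\in\PP,\ j_i\in\NN),
\end{equation}
and $\varphi_1(M_\alpha):=0$ if $\alpha$ begins with $\vep$. We set
\begin{equation}\label{eq:phi2}
\varphi_2(uvw):=(-1)^{j}\,\st(v)
\end{equation}
if $u$ is negative, $v$ is positive and nonempty, and $w$ is negative of length $j\leq1$. On the remaining nonempty signed permutations $\varphi_2$ is zero.

\subsection{Two factorizations}

Define linear maps $\rho:\HSym\to\SSym$ and $\zeta:\HSym\to\bfk$ by
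$$
\rho(\pi):=\begin{cases}\pi,&\text{if $\pi$ is positive},\\0,&\text{otherwise},\end{cases}
\qquad
\zeta(\pi):=\begin{cases}1,&\text{if $\pi$ is negative},\\0,&\text{otherwise}.\end{cases}
$$

\begin{lemma}\label{lem:phi}
We have $\varphi_2=\zeta*\rho*\zeta^{-1}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the linear form that takes the coefficient of $1^-$. Then $\zeta=\sum_{j\geq0}\nu^{*j}$, so $\zeta^{-1}=\bfone-\nu$. Thus $(\zeta*\rho*\zeta^{-1})(\pi)$ is the sum of $(-1)^j\st(v)$ over the factorizations $\pi=uvw$ with $u$ negative, $v$ positive and $w$ negative of length $j\leq1$. The terms with $v$ empty add up to $(\zeta*\zeta^{-1})(\pi)\,\imath$, which is $\imath$ for $\pi=\imath$ and zero otherwise. There is at most one term with $v$ nonempty, and it is the one in Eq.~\eqref{eq:phi2}.
\end{proof}

For $s\in\NN$, let $h_s$ be the linear form that takes the coefficient of the identity permutation $12\cdots s$, so that $h_0=\bfone$. Put
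$$c_\vep:=\zeta-\bfone,\qquad c_s:=\zeta*h_s\quad(s\in\PP),\qquad c_\alpha:=c_{\alpha_1}*\cdots*c_{\alpha_k},$$
with $c_\emptyset:=\bfone$. If $c_\alpha$ is nonzero on $\frakB_n$, then $\alpha$ has at most $n$ parts and no integer part exceeds $n$. So all sums below are finite on each signed permutation. For $i\in\PP$, define linear maps $Z_i,H_i:\HSym\to\series$ by
$$Z_i:=(1-x_i^\vep)\bfone+x_i^\vep\zeta,\qquad H_i:=\sum_{s\geq0}x_i^sh_s.$$
On a signed permutation of length $n$, the value of $Z_i$ is $(x_i^\vep)^n$ if it is negative, and the value of $H_i$ is $x_i^n$ if it is positive and increasing. All other values are zero.

\begin{lemma}\label{lem:D}
For every $N\in\PP$,
\begin{equation}\label{eq:prod}
t_N\cald_2=Z_1*H_1*Z_2*H_2*\cdots*Z_N*H_N.
\end{equation}
Consequently, with $\alpha$ running over all regularized compositions,
\begin{equation}\label{eq:mono}
\cald_2(\pi)=\sum_\alpha c_\alpha(\pi)M_\alpha.
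\end{equation}
\end{lemma}

\begin{proof}
Let $\pi=\pi_1\cdots\pi_n\in\frakB_n$ and take $\alpha=\rcomp(\pi)$ in Eq.~\eqref{eq:F}. Then $e_p$ is $\vep$ or $1$ according as $\pi_p$ is negative or positive, and $j_p=j_{p+1}$ is allowed exactly when $\pi_p<0$ or $0<\pi_p<\pi_{p+1}$. A sequence $1\leq j_1\leq\cdots\leq j_n\leq N$ amounts to a factorization $\pi=w_1\cdots w_N$, where $w_i$ consists of the $\pi_p$ with $j_p=i$. The sequence is allowed if and only if each $w_i$ is a negative word $u_i$ followed by an increasing positive word $v_i$. In that case $u_i$ and $v_i$ are unique, and the monomial of the sequence is $\prod_iZ_i(\st(u_i))H_i(\st(v_i))$. This proves Eq.~\eqref{eq:prod}.

By Eq.~\eqref{eq:eps} we have $x_i^sZ_i=x_i^s\zeta$ for $s\in\PP$, whence
$$Z_i*H_i=Z_i+\sum_{s\in\PP}x_i^s\,\zeta*h_s=\bfone+\sum_{a\in\PP\cup\{\vep\}}x_i^ac_a.$$
Multiplying out Eq.~\eqref{eq:prod} now gives $t_N\cald_2(\pi)=\sum_\alpha c_\alpha(\pi)\,t_N(M_\alpha)$ for all $N$, which is Eq.~\eqref{eq:mono}.
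\end{proof}

\subsection{The commutative square}

We can now state the theorem and prove its last assertion.

\begin{theorem}[{\cite[Theorem~3.3]{GTY}}]\label{thm:main}
Both $\varphi_2:\HSym\to\SSym$ and $\cald_2:\HSym\to\RQSym$ are homomorphisms of Hopf algebras, and $\cald_1\varphi_2=\varphi_1\cald_2$.
\end{theorem}

\begin{proof}
The first two assertions are Theorems~\ref{thm:phi2} and~\ref{thm:d2} below. For the third, fix a composition $\beta=(s_1,\cdots,s_k)$ and put $h_\beta:=h_{s_1}*\cdots*h_{s_k}$, with $h_\emptyset:=\bfone$. We compare the coefficients of $M_\beta$ on the two sides, as linear forms on $\HSym$.

On the subcoalgebra $\SSym$ the form $\zeta$ agrees with $\bfone$, so $c_\beta$ agrees with $h_\beta$. Also $h_\beta$ vanishes on signed permutations with a negative letter. By Eq.~\eqref{eq:mono}, the coefficient of $M_\beta$ in $\cald_1\rho$ is therefore $h_\beta$. By Lemma~\ref{lem:phi} and linearity, its coefficient in $\cald_1\varphi_2$ is $\zeta*h_\beta*\zeta^{-1}$.

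On the other side, $\sum_{j\geq0}(-c_\vep)^{*j}=\zeta^{-1}$ by Eq.~\eqref{eq:inv}. So by Eqs.~\eqref{eq:phi1} and~\eqref{eq:mono}, the coefficient of $M_\beta$ in $\varphi_1\cald_2$ is
\begin{multline*}
\sum_{j_1,\cdots,j_k\geq0}c_{s_1}*(-c_\vep)^{*j_1}*\cdots*c_{s_k}*(-c_\vep)^{*j_k}\\
=(\zeta*h_{s_1}*\zeta^{-1})*\cdots*(\zeta*h_{s_k}*\zeta^{-1})=\zeta*h_\beta*\zeta^{-1}.
\end{multline*}
The two coefficients agree.
\end{proof}

\section{Conjugation and the Hopf algebra homomorphism $\varphi_2$}\label{sec:phi2}

In this section the homomorphism property of $\varphi_2$ is read off from Lemma~\ref{lem:phi}. We use two general facts~\cite[Proposition~4.0.1 and Lemma~4.0.4]{Swe}: the antipode of a Hopf algebra is an algebra anti-homomorphism, and every bialgebra homomorphism between Hopf algebras commutes with the antipodes.

By a \name{character} we mean an algebra homomorphism from $\HSym$ to a commutative algebra. The first lemma is standard.

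\begin{lemma}\label{lem:conv}
If $f,g:\HSym\to R$ are algebra homomorphisms whose images commute with each other, then $f*g$ is an algebra homomorphism. The convolution inverse of a character is a character.
\end{lemma}

\begin{proof}
The map $f*g$ is the composite of the algebra homomorphisms $\Delta$ and $\pi\otimes\sigma\mapsto f(\pi)g(\sigma)$. The inverse of a character $f$ is $fS$, which is an anti-homomorphism into a commutative algebra.
\end{proof}

\begin{lemma}\label{lem:rhozeta}
The map $\rho$ is a bialgebra homomorphism and $\zeta$ is a character.
\end{lemma}

\begin{proof}
Apart from interleaving letters, Eq.~\eqref{eq:rec} only merges two negative letters into one negative letter. So if $\pi$ or $\sigma$ has a letter of a given sign, then so does every term of $\pi\ostar\sigma$. Also, if $\pi$ has a negative letter, then every term of $\Delta(\pi)$ has one in at least one of its two factors. Thus the signed permutations with a negative letter span a biideal. It is complementary to the subbialgebra $\SSym$, which proves the claim on $\rho$.

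By the same remark, $\zeta(\pi\ostar\sigma)=0=\zeta(\pi)\zeta(\sigma)$ if $\pi$ or $\sigma$ has a positive letter. It remains to see that the coefficients of $u\star v$ add up to $1$ for negative words $u$ and $v$. This is clear if one of them is empty. Otherwise Eq.~\eqref{eq:rec} and induction on the total length give the sum $1+1-1=1$.
\end{proof}

\begin{theorem}\label{thm:phi2}
The map $\varphi_2$ is a homomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:conv} and~\ref{lem:rhozeta}, the three factors of $\varphi_2=\zeta*\rho*\zeta^{-1}$ are algebra homomorphisms. The outer two take scalar values, so $\varphi_2$ is an algebra homomorphism by Lemma~\ref{lem:conv}. It preserves the counit by its definition. In Sweedler's notation,
\begin{align*}
(\varphi_2\otimes\varphi_2)\Delta(\pi)
&=\sum\zeta(\pi_{(1)})\,\rho(\pi_{(2)})\otimes(\zeta^{-1}*\zeta)(\pi_{(3)})\,\rho(\pi_{(4)})\,\zeta^{-1}(\pi_{(5)})\\
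&=\sum\zeta(\pi_{(1)})\,\rho(\pi_{(2)})\otimes\rho(\pi_{(3)})\,\zeta^{-1}(\pi_{(4)}).
\end{align*}
This is $\Delta(\varphi_2(\pi))$, because $(\rho\otimes\rho)\Delta=\Delta\rho$.
\end{proof}

\section{Products of characters and the Hopf algebra homomorphism $\cald_2$}\label{sec:d2}

To finish the proof of Theorem~\ref{thm:main} we apply Lemma~\ref{lem:D}. Its first formula takes care of the product and its second of the coproduct.

\begin{theorem}\label{thm:d2}
The map $\cald_2$ is a homomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
The map $Z_i=(1-x_i^\vep)\bfone+x_i^\vep\zeta$ is a character, since $\bfone$ and $\zeta$ are characters and $1-x_i^\vep$, $x_i^\vep$ are orthogonal idempotents with sum $1$. The shifted shuffle of two permutations contains an identity permutation only when both are identity permutations, and then contains it exactly once. So $H_i$ is multiplicative on $\SSym$, and $H_i=H_i\rho$ is a character by Lemma~\ref{lem:rhozeta}. By Eq.~\eqref{eq:prod} and Lemma~\ref{lem:conv}, $t_N\cald_2$ is a character for every $N$. Hence $\cald_2$ is an algebra homomorphism.

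By Eq.~\eqref{eq:mono} and $c_\emptyset=\bfone$, the map $\cald_2$ preserves the counit. Since $c_{\beta\cdot\gamma}=c_\beta*c_\gamma$, the same equation gives
\[
\Delta(\cald_2(\pi))=\sum_{\beta,\gamma}(c_\beta*c_\gamma)(\pi)\,M_\beta\otimes M_\gamma=(\cald_2\otimes\cald_2)\Delta(\pi).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. It used only the definitions of $\cald_1$ and $\varphi_1$, so it also recovers the results on these maps in~\cite{MR95} and~\cite[Theorem~3.8]{YGT}.

\begin{coro}\label{coro:all}
All four maps in diagram~\eqref{eq:diag} are surjective homomorphisms of Hopf algebras.
\end{coro}

\begin{proof}
The maps $\varphi_2$ and $\varphi_1$ restrict to the identity on $\SSym$ and $\QSym$ respectively, so they are surjective. Every regularized composition $\alpha$ equals $\rcomp(\pi)$ for some $\pi$: use a negative letter for each part $\vep$ and an increasing positive run for each integer part, with earlier runs having larger letters. This $\pi$ is a permutation if $\alpha$ is a composition. The $F_\alpha$ form a basis of $\RQSym$, and those indexed by compositions form a basis of $\QSym$~\cite[Propositions~3.1 and~3.2]{YGT}. Thus $\cald_2$ and $\cald_1$ are surjective.

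As a restriction of $\cald_2$, the map $\cald_1$ is a Hopf algebra homomorphism. Hence so is $\varphi_1\cald_2=\cald_1\varphi_2$. Since $\cald_2$ is a surjective Hopf algebra homomorphism, $\varphi_1$ is a Hopf algebra homomorphism as well.
\end{proof}

\end{document}
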